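\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\st}{\operatorname{st}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{rem1}{Remark 1}
\newtheorem*{rem2}{Remark 2}

\numberwithin{equation}{section}

\begin{document}

\title{Poly-freeness of even Artin groups via an explicit embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of Wu's theorem that an even Artin group is poly-free (resp.\ normally poly-free) as soon as its clique subgroups are, and that even Artin groups of FC-type are normally poly-free. We embed the Artin group in a group obtained from a direct product of clique subgroups by adjoining one letter for each vertex, subject only to commutation relations. The embedding and a left inverse are given by explicit formulas. No Bass--Serre theory, normal forms or induction over subgraphs are used.
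\end{abstract}

\maketitle

\section*{Introduction}

Poly-freeness of even Artin groups has been studied in a series of papers \cite{BMP19,BG20,Wu22}. Blasco-Garc\'ia, Mart\'inez-P\'erez and Paris \cite{BMP19} established it for the groups of FC-type. Wu \cite{Wu22} shortened their proof and reduced the general problem to complete graphs. The aim of this note is to prove Wu's theorem by a more direct argument. A group $G$ is \emph{poly-free} if there is a finite series $1=G_0\unlhd G_1\unlhd\cdots\unlhd G_n=G$ whose factors are free, of any rank. It is \emph{normally poly-free} if such a series can be found with all terms normal in $G$.

\begin{thmA}[{\cite[Theorem A]{Wu22}}]
Let $A_\Gamma$ be the Artin group of a finite simplicial graph $\Gamma$ whose labels are positive even integers.
\begin{enumerate}
\item Suppose that the subgroup $A_T$ is poly-free (resp.\ normally poly-free) for all cliques $T$ of $\Gamma$. Then so is $A_\Gamma$.
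\item Suppose that $A_\Gamma$ is of FC-type. Then $A_\Gamma$ is normally poly-free.
\end{enumerate}
\end{thmA}

\begin{rem1}
Part (2) is also implicit in \cite{BMP19}, as observed in \cite{BKW21}. The shortest earlier proof of Theorem A that we know is the second proof in \cite{Wu22}. It splits $A_\Gamma$ as an amalgam and maps it to the direct product of the two factors. The kernel acts freely on the Bass--Serre tree, and the procedure is repeated on the factors until only cliques remain. Cliques of spherical type are then treated with the classification of finite Coxeter groups and another action on a tree. Related arguments for graph products appear in \cite[Section 4]{HWY26}.
\end{rem1}

One motivation for Theorem A is Bestvina's question on the virtual poly-freeness of Artin groups \cite{Be99}. Another is that normally poly-free groups satisfy the Farrell--Jones Conjecture \cite[Theorem A]{BKW21}.

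We do not decompose $A_\Gamma$. Instead we place it, in one step, inside a group whose poly-freeness can be read from a presentation. For a subgroup $C$ of a group $G$, put
\[
E(G,C)=\langle G,t\mid tc=ct\text{ for all }c\in C\rangle .
\]
This group is a semidirect product of a free group by $G$ (Lemma \ref{lem-letter}).

\begin{thmB}
Let $A_\Gamma$ be an even Artin group whose graph has $k$ vertices. There are groups $P_0,\dots,P_k$ such that $P_0$ is a finite direct product of groups $A_T$ with $T$ a clique, each $P_i$ with $i\geq1$ has the form $E(P_{i-1},C_i)$, and $A_\Gamma$ embeds in $P_k$.
\end{thmB}

The proof of Theorem B consists of checking that two assignments respect defining relations. Part (1) of Theorem A follows at once. Part (2) needs little more, because the Artin group of an edge with label $2n$ is $E(\BZ,n\BZ)$. The only results quoted in the proof of Theorem A are that subgroups of free groups are free and that Euclidean and hyperbolic triangle groups are infinite. The last section records some other consequences of Theorem B.

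\begin{rem2}
Several ingredients are borrowed. Comparing $A_\Gamma$ with a product of clique subgroups is Wu's idea \cite[Proposition 2.9]{Wu22}, and the description of spherical cliques in Lemma \ref{lem-spherical} is that of \cite[Lemma 3.1]{BMP19} and \cite[Lemmas 2.3 and 2.4]{Wu22}. Conjugating a factor by a new letter is the classical way to embed an amalgam in an HNN extension \cite[Section IV.2]{LS77}. Letting the new letters act as permutations in order to produce a left inverse is similar in spirit to the canonical completion and retraction of Haglund and Wise \cite{HW08}. For graph products, the kernel of the map to the direct product is known to lie in a right-angled Artin group; see \cite{LP26,HWY26}. We have not found the embedding of Theorem B in the literature.
\end{rem2}

\section{Basics about even Artin groups}

Throughout, $\Gamma$ is a finite simplicial graph with vertex set $V$, and each edge $\{v,w\}$ carries a label $2n_{vw}$ with $n_{vw}\geq1$. We write $v\sim w$ if $v$ and $w$ are joined by an edge, so that $v\sim w$ implies $v\neq w$. The \emph{star} of $v$ is $\st(v)=\{v\}\cup\{w\mid w\sim v\}$. A \emph{clique} is a set of pairwise adjacent vertices, possibly empty. The \emph{even Artin group} of $\Gamma$ is
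\[
A_\Gamma=\langle V\mid (vw)^{n_{vw}}=(wv)^{n_{vw}}\text{ whenever }v\sim w\rangle .
\]
Adding the relations $v^2=1$ gives the Coxeter group $W_\Gamma$.

Evenness is used through the following observation:
\begin{equation}\label{eq-even}
(xy)^n=(yx)^n\quad\text{holds in any group if $x=1$ or $y=1$.}
\end{equation}
For $T\subseteq V$, let $\Gamma_T$ be the full labelled subgraph on $T$, and let $A_T\leq A_\Gamma$ be the subgroup generated by $T$. By \eqref{eq-even}, sending the vertices outside $T$ to $1$ defines surjections $\pi_T\colon A_\Gamma\to A_{\Gamma_T}$ and $W_\Gamma\to W_{\Gamma_T}$. The first is a left inverse of the natural map $A_{\Gamma_T}\to A_\Gamma$, so we may identify $A_T$ with $A_{\Gamma_T}$.

The group $A_T$ is of \emph{spherical type} if $W_{\Gamma_T}$ is finite, and $A_\Gamma$ is of \emph{FC-type} if this holds for all cliques $T$. We need one classical fact: the Coxeter group of a triangle with labels $p,q,r$ is infinite if $\frac1p+\frac1q+\frac1r\leq1$. Indeed, it is then the group generated by the reflections in the sides of a Euclidean or hyperbolic triangle \cite{CM80}.

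\section{Even Artin groups}

We begin with two standard lemmas and the case of a spherical clique.

\begin{lem}\label{lem-closure}
The class of poly-free groups and the class of normally poly-free groups are closed under subgroups and finite direct products. If $F\unlhd G$ is free and $G/F$ belongs to one of these classes, then $G$ belongs to the same class.
\end{lem}

\begin{proof}
For a subgroup, intersect it with the given series. The new factors embed in the old ones, so they are free by the Nielsen--Schreier theorem. For a product $G\times G'$, use the terms $G_i\times1$ followed by the terms $G\times G'_j$. For the last assertion, take the preimages in $G$ of the terms of a series for $G/F$, and add the trivial group at the bottom. Each construction turns series of normal subgroups into a series of normal subgroups.
\end{proof}

\begin{lem}\label{lem-letter}
For any $C\leq G$ we have $E(G,C)\cong F\rtimes G$ with $F$ free. In particular, if $G$ is poly-free (resp.\ normally poly-free), then so is $E(G,C)$.
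\end{lem}

\begin{proof}
Let $F$ be free on symbols $x_{gC}$, one for each coset $gC$, and let $G$ act by $h\cdot x_{gC}=x_{hgC}$. Since $C$ fixes $x_C$, the identity of $G$ extends to a homomorphism $E(G,C)\to F\rtimes G$ with $t\mapsto x_C$. Its inverse is the identity on $G$ and sends $x_{gC}$ to $gtg^{-1}$, an element which depends only on $gC$. The second assertion follows from Lemma \ref{lem-closure}.
\end{proof}

\begin{lem}\label{lem-spherical}
If $T$ is a clique and $A_T$ is of spherical type, then $A_T$ is normally poly-free.
\end{lem}

\begin{proof}
Two edges of $\Gamma_T$ with labels at least $4$ cannot share a vertex. Otherwise they would span a triangle with $\frac1p+\frac1q+\frac1r\leq\frac14+\frac14+\frac12=1$, and the finite group $W_{\Gamma_T}$ would surject onto an infinite one. All other edges of $\Gamma_T$ give commutation relations. Hence $A_T$ is a direct product of copies of $\BZ$ and of groups $\langle x,y\mid (xy)^n=(yx)^n\rangle$. In the generators $a=xy$ and $y$, such a group reads
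\[
\langle a,y\mid a^n=ya^ny^{-1}\rangle=E(\BZ,n\BZ).
\]
Now apply Lemmas \ref{lem-letter} and \ref{lem-closure}.
\end{proof}

We now construct the embedding. The idea is to map $A_\Gamma$ to a product of clique subgroups, and to recover what this map forgets by conjugating the image of each vertex by a letter of its own.

\begin{proof}[\textbf{Proof of Theorem B}]
For $S\subseteq V$ put
\[
c(S)=\{v\in S\mid S\subseteq\st(v)\}.
\]
This is a clique. Let $D$ be the group of all functions from the set of subsets of $V$ to $A_\Gamma$, under pointwise multiplication. It contains the subgroup $Q=\prod_{S\subseteq V}A_{c(S)}$. For $v\in V$ define $f_v\in Q$ by
\[
f_v(S)=\begin{cases}v&\text{if }v\in S\subseteq\st(v),\\ 1&\text{otherwise,}\end{cases}
\]
and set
\[
P=\big\langle\, Q,\ t_v\ (v\in V)\ \big|\ t_v\text{ commutes with $t_w$ and $f_w$ whenever }v\sim w\,\big\rangle .
\]
Adjoin the letters $t_v$ to $P_0=Q$ one at a time, in any order, imposing each relation as soon as its letters are present. At each step the new relations say that the new letter commutes with certain elements of the preceding group. So $P_i=E(P_{i-1},C_i)$, where $C_i$ is generated by those elements, and $P_k=P$. We claim that
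\[
\varphi(v)=t_vf_vt_v^{-1}\qquad(v\in V)
\]
defines an injective homomorphism $\varphi\colon A_\Gamma\to P$.

\smallskip
\emph{The relations hold.} Let $v\sim w$. The pair $(f_v,f_w)$ satisfies the Artin relation of this edge. Indeed, its value at any $S$ is either $(v,w)$ or has an entry equal to $1$, and in the second case \eqref{eq-even} applies. Since $t_w$ commutes with $f_v$ and $t_v$ commutes with $f_w$, conjugation by $t_vt_w=t_wt_v$ takes $(f_v,f_w)$ to $(\varphi(v),\varphi(w))$. So the latter pair satisfies the relation too.

\smallskip
\emph{There is a left inverse.} For $v\in V$ define an automorphism $\tau_v$ of $D$ by
\[
(\tau_vf)(S)=f(S\mathbin{\triangle}\{v\}),
\]
where $\triangle$ denotes symmetric difference. These automorphisms commute with each other. If $v\sim w$, then adding $v$ to $S$ or removing it has no effect on the condition $w\in S\subseteq\st(w)$, so $\tau_v$ fixes $f_w$. Therefore the inclusion $Q\leq D$ extends to a homomorphism
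\[
\psi\colon P\to D\rtimes\langle\tau_v\mid v\in V\rangle,\qquad t_v\mapsto\tau_v .
\]
The element $\psi\varphi(v)$ is the function $\tau_vf_v\in D$, and its value at the empty set is $f_v(\{v\})=v$. Thus $\psi\varphi$ maps $A_\Gamma$ into $D$, and following it by evaluation at the empty set gives the identity of $A_\Gamma$. Hence $\varphi$ is injective.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem A}]
Take $P_0,\dots,P_k$ as in Theorem B. Under the hypothesis of (1), the product $P_0$ is poly-free (resp.\ normally poly-free) by Lemma \ref{lem-closure}. The property passes to $P_k$ by Lemma \ref{lem-letter}, and to its subgroup $A_\Gamma$ by Lemma \ref{lem-closure}. Part (2) follows from (1) and Lemma \ref{lem-spherical}.
\end{proof}

\section{Further consequences}

The embedding also gives the chain of free kernels in \cite[Proposition 2.9]{Wu22}, with at most one step per vertex.

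\begin{cor}
Let $\Gamma$ have $k$ vertices, and let $K=\bigcap_T\ker\pi_T$, where $T$ runs over the cliques. There are normal subgroups $K=K_0\geq K_1\geq\cdots\geq K_k=1$ of $A_\Gamma$ such that every $K_{i-1}/K_i$ is free.
\end{cor}

\begin{proof}
Let $K_i$ be the kernel of the composite of $\varphi$ with the map $P\to P_i$ that kills the letters adjoined after step $i$. Then $K_k=1$, and $K_{i-1}/K_i$ embeds in the kernel of $P_i\to P_{i-1}$, which is free by Lemma \ref{lem-letter}. The map $A_\Gamma\to P_0$ sends $v$ to $f_v$, so its coordinates are the maps $\pi_{c(S)}$. Since $c(T)=T$ for every clique $T$, we get $K_0=K$.
\end{proof}

Finally, the proof of Theorem A(1) applies to any property that is preserved by subgroups, by finite direct products and by the passage from $G$ to $E(G,C)$. This recovers \cite[Remark 2.10]{Wu22} and the first assertion of \cite[Theorem B]{Wu22}. Here FJCw denotes the Farrell--Jones Conjecture with finite wreath products and coefficients in additive categories.

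\begin{cor}
Each of the following properties holds for an even Artin group $A_\Gamma$ provided it holds for $A_T$ for all cliques $T$: being virtually poly-free, being virtually normally poly-free, and satisfying FJCw.
\end{cor}

\begin{proof}
By Theorem B it suffices to check the three closure conditions. For the first two properties they follow by applying Lemma \ref{lem-closure} to subgroups of finite index, together with Lemma \ref{lem-letter}. FJCw passes to subgroups and finite direct products by \cite[Theorem 1.1(1),(2)]{BKW21}, and from $G$ to $E(G,C)$ by \cite[Corollary 2.3]{BKW21}.
\end{proof}

\begin{thebibliography}{HWY26}

\bibitem[Be99]{Be99}
M.~Bestvina, \emph{Non-positively curved aspects of Artin groups of finite type}, Geom. Topol. \textbf{3} (1999), 269--302.

\bibitem[BG20]{BG20}
R.~Blasco-Garc\'ia, \emph{Poly-freeness of large even Artin groups}, arXiv:2009.08747.

\bibitem[BMP19]{BMP19}
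R.~Blasco-Garc\'ia, C.~Mart\'inez-P\'erez and L.~Paris, \emph{Poly-freeness of even Artin groups of FC type}, Groups Geom. Dyn. \textbf{13} (2019); arXiv:1705.05574.

\bibitem[BKW21]{BKW21}
B.~Br\"uck, D.~Kielak and X.~Wu, \emph{The Farrell--Jones Conjecture for normally poly-free groups}, Proc. Amer. Math. Soc. \textbf{149} (2021); arXiv:1906.01360.

\bibitem[CM80]{CM80}
H.~S.~M.~Coxeter and W.~O.~J.~Moser, \emph{Generators and relations for discrete groups}, 4th ed., Springer, 1980.

\bibitem[HW08]{HW08}
F.~Haglund and D.~T.~Wise, \emph{Special cube complexes}, Geom. Funct. Anal. \textbf{17} (2008), 1551--1620.

\bibitem[HWY26]{HWY26}
X.~Huang, X.~Wu and S.~Ye, \emph{Virtual inheritance properties of graph products}, arXiv:2606.14148.

\bibitem[LP26]{LP26}
I.~J.~Leary and N.~Petrosyan, \emph{Universal structure of graph product kernels}, arXiv:2605.07853.

\bibitem[LS77]{LS77}
R.~C.~Lyndon and P.~E.~Schupp, \emph{Combinatorial group theory}, Springer, 1977.

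\bibitem[Wu22]{Wu22}
X.~Wu, \emph{Poly-freeness of Artin groups and the Farrell--Jones Conjecture}, J. Group Theory \textbf{25} (2022); arXiv:1912.04350.

\end{thebibliography}

\end{document}
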